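\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathsf m}
\newcommand{\w}{\mathsf w}
\newcommand{\tO}{\tilde O}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{innerrough}{Theorem}
\newenvironment{rough}[1]{\renewcommand\theinnerrough{#1}\innerrough}{\endinnerrough}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Modulation instability for the nonlocal nonlinear Schr\"odinger equation without spectral assumptions}
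\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nonlocal nonlinear Schr\"odinger equation
\[
iq_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0
\]
on the background $Ae^{2iA^2t}$, $A>0$. Rybalko and Shepelsky found its large-time behavior when there are no solitons and a certain spectral function winds by less than $\pi$. We remove both assumptions. For every smooth perturbation of the background that decays faster than any exponential, we obtain explicit asymptotics, locally uniformly outside finitely many rays. The formulas include solitons of any multiplicity and remain valid at poles of the solution. They show that the amplitude of the plane wave jumps when the winding passes an odd multiple of $\pi$. We also prove that arbitrarily small compactly supported perturbations satisfying both assumptions can blow up in finite time.
\end{abstract}

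\section{Introduction}

This paper concerns the Cauchy problem for the focusing nonlocal nonlinear Schr\"odinger (NNLS) equation of Ablowitz and Musslimani \cite{AM13}, on a background of amplitude $A>0$:
\begin{subequations}\label{ivp}
\begin{align}
&iq_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0,&&x\in\R,\ t>0,\label{nnls}\\
&q(x,0)=q_0(x),&&x\in\R,\\
&q(x,t)\to Ae^{2iA^2t},&&x\to\pm\infty.
\end{align}
\end{subequations}
Our only hypothesis is that $q_0$ is smooth, $q_0\not\equiv A$, and
\begin{equation}\label{decay}
\partial_x^j(q_0-A)=O(e^{-N|x|})\quad\text{for all }j,N\ge0 .
\end{equation}

The background is modulationally unstable. For the classical focusing NLS equation, the outcome of the instability was determined by Biondini and Mantzavinos \cite{BM17}. Without discrete spectrum, the solution approaches a plane wave for $|x|>4\sqrt2At$ and a modulated elliptic wave for $|x|<4\sqrt2At$. One conjugate pair of simple eigenvalues was added in \cite{BLM21}, and the transition between the two regimes was described in \cite{ZGW26}.

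The inverse scattering transform for \eqref{ivp} is due to Ablowitz, Luo and Musslimani \cite{ALM18}. Rybalko and Shepelsky \cite{RS21} found the same two regimes, and discovered that the modulus of the leading term now depends on $q_0$. They treat compactly supported perturbations whose spectral functions (Section \ref{sec:ist}) satisfy two conditions:
\begin{enumerate}[(H1)]
\item $a_1$ and $a_2$ have no zeros in $\overline{\C^+}$ and $\overline{\C^-}$, respectively;
\item the winding $\Delta(k)=\int_{-\infty}^kd\arg(1+r_1r_2)$ stays in $(-\pi,\pi)$ on the relevant part of the negative half-line.
\end{enumerate}
We know of no more general result for \eqref{ivp}. Condition (H2) goes back to the decaying problem \cite{RS19}. For step-like data, \cite{RS21b} allows larger windings interlaced with the zeros of $a_1$, and omits the rays where the winding is an odd multiple of $\pi$.

We remove (H1) and (H2). Solutions of \eqref{nnls} may develop singularities \cite{Ge17,Sa18,YY19}, so, as in \cite{RS21,RS22}, we continue $q$ by its Riemann--Hilbert (RH) problem. We put $q=\infty$ where that problem has no solution, and measure errors in the chordal distance
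\[
\dist(a,b)=\frac{|a-b|}{\sqrt{(1+|a|^2)(1+|b|^2)}} .
\]
Let $\xi=x/(4t)$. In outline, the results are as follows; Theorems \ref{th1}--\ref{th3} give the full statements, including those for $x<0$.

\begin{rough}{$\mathbf{1'}$}[Plane wave region]
For all but finitely many $\xi>\sqrt2A$ and every $\delta>0$,
\[
\dist\Big(q(x,t),\ Ae^{2iA^2t}G_\infty^{-2}\,\frac{1+\lambda^2e_1+\lambda^{-2}e_2}{1+e_1+e_2}\Big)=O(t^{-1+\delta}).
\]
Here $G_\infty$, $\lambda$ and $\nu$ are explicit functions of $\xi$, with $|\Im\nu|\le\frac12$. The terms $e_1=O(t^{-1/2-\Im\nu})$ and $e_2=O(t^{-1/2+\Im\nu})$ are explicit and oscillatory. Near a ray that carries solitons, finitely many terms are added to the numerator and denominator.
\end{rough}

\begin{rough}{$\mathbf{2'}$}[Modulated elliptic wave region]
For all but finitely many $\xi\in(0,\sqrt2A)$, the solution is approximated by $\mathcal Ae^{2iH_\infty t}G_\infty^{-2}\,\T_1/\T_0$, where $\T_0,\T_1$ are explicit finite sums of genus one theta functions. The chordal error is $O(t^{-1+\delta})$, except where the terms of both sums nearly cancel.
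\end{rough}

\begin{rough}{$\mathbf{3'}$}[Blow-up]
There is $\varphi\in C_c^\infty(\R)$ such that, for all small $\varepsilon>0$, the datum $q_0=A+\varepsilon\varphi$ satisfies \textup{(H1)} and \textup{(H2)}, yet $q$ has singular points with arbitrarily large $t$. In particular, \eqref{ivp} has no global smooth solution for these data.
\end{rough}

On the zero background, by contrast, data that are small in $L^1$ give global solutions \cite{ZF22}.

\begin{remark}
We do not treat the rays $\xi=0$ and $\xi=\pm\sqrt2A$, which are also omitted in \cite{RS21}. Nor do we treat the finitely many rays, if any, on which a zero of a spectral function meets the stationary point or a moving branch point. These need other local models.
\end{remark}

\begin{remark}
The proof uses nonlinear steepest descent \cite{DZ93}, with the $g$-function of \cite{BV07,BKS11,BM17}, the local models of \cite{It81,DKMVZ}, and $\bar\partial$ interpolation \cite{MM08}. The form of the RH problem follows \cite{BiM19}. Modifying the model problem when an exponent crosses a half-integer is an idea known from random matrices and Toeplitz determinants \cite{BL09,DIK11}. The sums $\T_n$ are degenerate theta functions \cite{Fay}, written in the manner of Heine's formula for orthogonal polynomials. The observation that removes (H1) is that the scalar RH problem can be posed on the zero level curve of the phase, so that zeros off this curve never appear as poles.
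\end{remark}

Section \ref{sec:ist} sets up the RH problem. Section \ref{sec:as} defines the asymptotic quantities and states the theorems. The proofs are in Appendices \ref{appA}--\ref{appC}.

\section{Inverse scattering transform and the Riemann--Hilbert problem}\label{sec:ist}

\subsection{Direct scattering}

We use the normalizations of \cite[Section 2]{RS21}. The $x$-part of the Lax pair is
\begin{equation}\label{lax}
\Phi_x=(-ik\sigma_3+U)\Phi,\qquad U=\begin{pmatrix}0&q(x,t)\\-\bar q(-x,t)&0\end{pmatrix},
\end{equation}
where $\sigma_j$ are the Pauli matrices. Let $B=[-iA,iA]$, oriented upward. On $\C\setminus B$ put
\[
f=(k^2+A^2)^{\frac12}\sim k,\qquad w=\Big(\frac{k-iA}{k+iA}\Big)^{\frac14}\sim1,\qquad
\mathcal E=\frac12\begin{pmatrix}w+w^{-1}&w-w^{-1}\\w-w^{-1}&w+w^{-1}\end{pmatrix}.
\]
The subscripts $+$ and $-$ denote boundary values from the left and from the right. Thus $\mathcal E_+=i\mathcal E_-\sigma_1$ on $B$.

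For $t=0$, take the solutions of \eqref{lax} that behave like $\mathcal Ee^{-ixf\sigma_3}$ as $x\to-\infty$ and as $x\to+\infty$. Denote their values at $x=0$ by $\Phi_1=(\phi_1,\phi_2)$ and $\Phi_2=(\psi_1,\psi_2)$. The kernels of their Volterra equations are entire in $k$ and grow at most exponentially in $x$. Hence \eqref{decay} gives
\begin{equation}\label{entire}
\Phi_j(k)=T_j(k)\mathcal E(k),\qquad T_j\ \text{entire},\qquad\det T_j=1 .
\end{equation}

\subsection{Spectral functions}

Write $[\cdot,\cdot]$ for the determinant of two columns, and set
\[
a_1=[\phi_1,\psi_2],\quad a_2=[\psi_1,\phi_2],\quad b_1=[\psi_1,\phi_1],\quad b_2=[\psi_2,\phi_2],\quad r_j=b_j/a_j .
\]
By \cite[Section 2]{RS21},
\begin{equation}\label{sym}
a_1a_2+b_1b_2=1,\qquad b_2(k)=\overline{b_1(-\bar k)},\qquad\sigma_1\overline{\phi_j(-\bar k)}=\psi_{3-j}(k),
\end{equation}
and $a_1=1+O(k^{-1})$ in $\overline{\C^+}$, $a_2=1+O(k^{-1})$ in $\overline{\C^-}$. Integration by parts in the Volterra equations shows that $b_j=O(k^{-N})$ in every horizontal strip, for every $N$.

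By \eqref{entire}, $a_1$ and $b_1$ are meromorphic on the finite part of the Riemann surface of $f$. On the second sheet they equal $a_2$ and $-b_2$.

\begin{proposition}\label{prop1}
The functions $a_1$ and $a_2$ have finitely many zeros in $\overline{\C^+}$ and $\overline{\C^-}$, respectively. The functions $b_1,b_2$ have finitely many zeros in each bounded set.
\end{proposition}

\begin{proof}
We only have to exclude $b_1\equiv0$. In that case $b_2\equiv0$ and $a_1a_2=1$. So $a_1$ has no pole at the branch points and tends to $1$ at infinity on both sheets. Thus $a_1\equiv a_2\equiv1$, and the two Jost solutions coincide. Their common value, multiplied on the right by $e^{ixf\sigma_3}\mathcal E^{-1}$, is entire in $k$ and tends to $I$. It therefore equals $I$, which forces $q_0\equiv A$.
\end{proof}

\subsection{Riemann--Hilbert problem}

Put $\theta=(4\xi+2k)f$. For large $|k|$ let $\Phi^+=(\phi_1/a_1,\psi_2)$ and $\Phi^-=(\psi_1,\phi_2/a_2)$.

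\medskip\noindent\textbf{Basic problem.} \emph{Given $x\in\R$ and $t>0$, find an entire matrix function $W(k)$ such that}
\begin{equation}\label{RH}
M(k):=W(k)\Phi^\pm(k)e^{it\theta\sigma_3}\to I\qquad\text{as }k\to\infty\text{ in }\overline{\C^\pm}.
\end{equation}

This is the RH problem of \cite{RS21}, with $M$ replaced by $W$ inside a large disc, as in \cite{BiM19}. By Liouville's theorem, a solution has determinant $1$ and is unique. Outside the disc, the jump of $M$ on $\R$ is $I+O(k^{-N})$, so $M_1=\lim_{k\to i\infty}k(M-I)$ exists. By \eqref{sym}, $\sigma_1\overline{W(-\bar k)}\sigma_1$ solves the problem at $(-x,t)$. We may therefore define $q$ by
\begin{equation}\label{rec}
q(x,t)=2ie^{2iA^2t}(M_1)_{12},\qquad\bar q(-x,t)=2ie^{-2iA^2t}(M_1)_{21},
\end{equation}
and restrict attention to $x>0$. A point $(x,t)$ is called \emph{singular} if the basic problem has no solution there, and we then put $q(x,t)=\infty$.

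By a \emph{smooth solution} of \eqref{ivp} we mean one for which $q-Ae^{2iA^2t}$ is a $C^1$ function of $t$ with values in the Schwartz space. Suppose that one exists on $[0,T]$. Let $W$ be $e^{-iA^2t\sigma_3}$ times the solution of the Lax pair that equals $I$ at $x=t=0$. Then $W$ is entire in $k$, and $M$ is the matrix of Jost solutions in \cite[Section 2.3]{RS21}. So there are no singular points with $t\le T$, and \eqref{rec} returns the smooth solution.

\section{Long-time asymptotics}\label{sec:as}

\subsection{The phase function}

In the \emph{plane wave case} $\xi>\sqrt2A$, put $h=\theta$, $\gamma=f$ and $\kappa=k_1$, where
\[
k_{1,2}=\tfrac12\big(-\xi\mp\sqrt{\xi^2-2A^2}\big)
\]
are the zeros of $\theta'$. In the \emph{elliptic case} $0<\xi<\sqrt2A$, put $\kappa=k_0$ and
\begin{gather*}
\Re\alpha=-k_0-\xi,\qquad\Im\alpha=\sqrt{A^2+2k_0(k_0+\xi)},\qquad R=(k-\alpha)(k-\bar\alpha),\\
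\gamma=f\sqrt R\sim k^2,\qquad h(k)=4\int_{iA}^k\frac{(s-k_0)R(s)}{\gamma(s)}\,ds .
\end{gather*}
The next proposition fixes $k_0$.

\begin{proposition}\label{prop2}
\textup{(i)} For $0<\xi<\sqrt2A$ there is exactly one $k_0\in(-\xi,-\xi/2)$ with $\int_Bdh=0$. It is smooth and strictly decreasing in $\xi$. Moreover, $\alpha\to iA$ as $\xi\to0$, and $\alpha\to-A/\sqrt2$ as $\xi\to\sqrt2A$.

\textup{(ii)} In both cases $|\Im h|$ is single-valued. Its zero set contains $\R$ and is symmetric about $\R$. The part in $\C^+$ lies in $\{\Re k<0\}\cup\{iA\}$. In the plane wave case it consists of an arc from $k_1$ to $\infty$ and an arc from $k_2$ to $iA$. In the elliptic case it consists of three arcs, joining $\alpha$ to $k_0$, $iA$ and $\infty$. The unbounded arc is asymptotic to $\Re k=-\xi$.
\end{proposition}

\begin{proof}
See Appendix \ref{appA}. The statement is essentially known \cite{BM17}. We prove it because \cite[Proposition 2]{RS21} gives a different interval for $k_0$.
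\end{proof}

Within this zero set, let $\Lambda$ be the curve that runs upward from infinity to infinity through $\kappa$, and let $\mathcal C$ be the path from $-iA$ to $iA$. Put $\Lambda_0=\Lambda\cap\mathcal C$, and let $\mathcal C'$ be the closure of $\mathcal C\setminus\Lambda$. In the plane wave case $\Lambda_0$ is empty. In the elliptic case it runs from $\bar\alpha$ to $\alpha$, and $\mathcal C'$ consists of two slits. The complement of the zero set has four components, which we call \emph{faces}.

From now on $f,w,\mathcal E,\Phi_j,h$ are continued from infinity to $\C\setminus\mathcal C$, and $\gamma$ to $\C\setminus\mathcal C'$. The functions $a_j,b_j,r_j$ keep their cut $B$. Then
\begin{equation}\label{hjump}
\begin{gathered}
h_++h_-=0\ \text{on }\mathcal C',\qquad h_+-h_-=\Omega\ \text{on }\Lambda_0,\qquad h''(\kappa)>0,\\
h=2k^2+4\xi k+H_\infty+O(k^{-1}),
\end{gathered}
\end{equation}
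with $H_\infty$ real. In the elliptic case $\Omega=2h_+(\alpha)$ is real and nonzero, because $h_+$ is strictly monotone along the upper slit. We have $\Im h>0$ in the upper right and lower left faces, and $\Im h<0$ in the other two.

Near $\Lambda$, continue $\phi_j$ from the left and $\psi_j$ from the right. Define $d_1,\rho_1$ on the upper half of $\Lambda$, and $d_2,\rho_2$ on the lower half, by
\begin{equation}\label{drho}
\phi_1=d_1(\psi_1+\rho_1\psi_2),\qquad\phi_2=d_2(\psi_2+\rho_2\psi_1).
\end{equation}
Moving the cut replaces $\Phi_2$ by $-i\Phi_2\sigma_1$ between $\mathcal C$ and $B$. Hence
\[
(d_1,d_2,\rho_1,\rho_2)=\begin{cases}(a_1,\ a_2,\ r_1,\ -r_2)&\text{on }\Lambda\setminus\Lambda_0,\\(ib_1,\ -ib_2,\ 1/r_1,\ -1/r_2)&\text{on }\Lambda_0,\end{cases}
\qquad1-\rho_1\rho_2=\frac1{d_1d_2}.
\]

Call $\xi>0$ \emph{exceptional} if one of the following holds:
\begin{itemize}
\item $\xi=\sqrt2A$;
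\item $\xi>\sqrt2A$ and $(a_1a_2)(k_1)=0$;
\item $\xi<\sqrt2A$ and $(b_1b_2)(k_0)\,(a_1b_1)(\alpha)\,(a_2b_2)(\bar\alpha)=0$.
\end{itemize}
Each of $k_1$, $k_0$, $\alpha$ determines $\xi$, and $k_0,\alpha$ are bounded. By Proposition \ref{prop1}, \emph{there are finitely many exceptional values}.

\subsection{The scalar problem and the sums $\T_n$}

Fix a nonexceptional $\xi_0$. Let $\cP$ be the finite set of zeros of $d_1$ and $d_2$ on the respective halves of $\Lambda(\xi_0)$, and let $n_p$ be the multiplicity of $p\in\cP$. For $\xi$ near $\xi_0$, we indent $\Lambda$ inside small fixed discs so that it passes to the left of each $p\in\cP$. Values at $\kappa$ are taken from the right.

In the plane wave case put
\[
u=w^2,\qquad c_0=iA,\qquad\vartheta(u)=u,\qquad\Theta\equiv1 .
\]
In the elliptic case put
\begin{gather*}
u=c_0\int_{iA}^k\frac{ds}\gamma,\qquad c_0=\Big(2\int_B\frac{ds}\gamma\Big)^{-1},\qquad\tau=-c_0\int_\R\frac{ds}\gamma\in i\R_+,\\
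\Theta(u)=\sum_{l\in\mathbb Z}e^{i\pi\tau l^2+2\pi ilu},
\end{gather*}
and let $\vartheta$ be the odd Jacobi theta function with the same lattice, normalized by $\vartheta'(0)=1$. Then
\begin{equation}\label{ujump}
u_++u_-=0,\qquad u_+-u_-=-\tau,\qquad u_++u_-=-1
\end{equation}
on the upper slit, on $\Lambda_0$ and on the lower slit, respectively. In particular $\int_{\Lambda_0}du=\frac12$. In both cases let $u_\infty=u(\infty)$, $u_\kappa=u(\kappa)$ and
\[
\beta(u,v)=\frac{\vartheta(u-v)}{\vartheta(u+v)},\quad\lambda=\beta(u_\infty,u_\kappa),\quad\varkappa=-\frac{u'}{\vartheta(2u)},\quad\mu=-\frac{\vartheta(2u_\infty)}{c_0},\quad\mathcal A=\frac{2i}\mu .
\]

Choose logarithms of $d_j$ that are continuous on each arc of $\Lambda\setminus\{\kappa,\alpha,\bar\alpha\}$, continuous in $\xi$, and zero at infinity. Let $\ell=\ln d_1$ on the upper half of $\Lambda$ and $\ell=-\ln d_2$ on the lower half. Put
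\begin{equation}\label{nu}
\nu=\frac{\ln d_1(\kappa)+\ln d_2(\kappa)}{2\pi}-im,\qquad m\in\mathbb Z .
\end{equation}
We arrange that $|\Im\nu|\le\frac12$ at $\xi_0$. In the plane wave case this is done by the choice of $m$. In the elliptic case we take $m=0$ and choose the branches on $\Lambda_0$ accordingly.

In the elliptic case let
\[
z_0=\frac1{\pi i}\int_\Lambda\ell\,du,\qquad z=z_0+\frac{\Omega t}{2\pi};
\]
in the plane wave case let $z=z_0=0$. With $\tilde\ell=\ell-2\pi iz_0\mathbf 1_{\Lambda_0}$, define
\begin{equation}\label{G}
G(k)=\beta(u(k),u_\kappa)^m\exp\Big\{\frac{\gamma(k)}{2\pi i}\int_\Lambda\frac{\tilde\ell(s)\,ds}{\gamma(s)(s-k)}\Big\}.
\end{equation}
Then $G_+=G_-e^{\tilde\ell}$ on $\Lambda$ and $G_+G_-=1$ on $\mathcal C'$. Both $G$ and $1/G$ are bounded away from $\kappa$. Since $\ell=O(1/s)$, and since $\int_\Lambda\tilde\ell\,ds/\gamma=0$ in the elliptic case, $G$ has a nonzero limit $G_\infty$ at infinity.

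Let $\hat G=\lim_{k\downarrow\kappa}(k-\kappa)^{-i\nu}G(k)$. With all functions evaluated at $\kappa$, set
\begin{equation}\label{eta}
\begin{aligned}
c_1&=-\frac{\rho_1\Gamma(1-i\nu)}{\sqrt{2\pi}}e^{\frac{\pi\nu}2-\frac{i\pi}4},&\eta_1&=c_1\hat G^{-2}e^{2ith}(2th'')^{-\frac12+i\nu},\\
c_2&=-\frac{\rho_2\Gamma(1+i\nu)}{\sqrt{2\pi}}e^{\frac{\pi\nu}2+\frac{i\pi}4},&\eta_2&=c_2\hat G^{2}e^{-2ith}(2th'')^{-\frac12-i\nu},
\end{aligned}
\end{equation}
and $e_j=\varkappa(\kappa)\eta_j$. Near the points of $\cP\cup\{\kappa\}$ define the weights
\[
(\w_1,\w_2)=\begin{cases}(\rho_1G^{-2}e^{2ith},\ 0)&\text{near }p\in\cP\cap\C^+,\\(0,\ \rho_2G^2e^{-2ith})&\text{near }p\in\cP\cap\C^-,\\(\eta_1,\ \eta_2)/(k-\kappa)&\text{near }\kappa.\end{cases}
\]
They determine a linear functional on functions $g(v)$:
\[
\mathcal Lg=\sum_{p\in\cP\cup\{\kappa\}}\Res_{s=p}\ \varkappa(s)\big\{\w_1(s)g(-u(s))+\w_2(s)g(u(s))\big\}.
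\]
For an expression $g$ in the variables $v_1,\dots,v_l$, write
\[
\langle g\rangle=\sum_{l\ge0}\frac1{l!}\,\mathcal L_{v_1}\cdots\mathcal L_{v_l}\Big(g\prod_{a<b}\beta(v_a,v_b)^2\Big),
\]
\emph{omitting the terms in which more than one residue is taken at $\kappa$}. Finally, put
\begin{equation}\label{T}
\T_n=\Big\langle\Theta\Big(z-2nu_\infty+2\sum_av_a\Big)\prod_a\beta(u_\infty,v_a)^{-2n}\Big\rangle .
\end{equation}

These sums are finite. Indeed, $l$ residues at $p\in\cP$ extract a Taylor coefficient of total degree at most $l(n_p-1)$, while $\prod\beta^2$ vanishes to order $l(l-1)$. The contribution is therefore zero for $l>n_p$. For $l\le n_p$, it is $e^{\pm2ilth(p)}$ times a polynomial in $t$ of degree at most $l(n_p-l)$, the sign being that of $\Im p$. So the terms with no residue at $\kappa$ are $O(\M)$, where
\[
\M=\prod_{p\in\cP}\ \max_{0\le l\le n_p}t^{\,l(n_p-l)}\big|e^{\pm2ith(p)}\big|^l .
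\]
If $\cP=\emptyset$, then $\M=1$.

\subsection{Plane wave regions: $|x/4t|>\sqrt2A$}

Here $\mathcal A=A$, $H_\infty=A^2$, $\lambda=iA/(k_1+f(k_1))$ and
\[
G_\infty^{-2}=\lambda^{-2m}\exp\Big\{\frac1{\pi i}\int_\Lambda\frac{\ell(s)}{f(s)}\,ds\Big\}.
\]
Note that $\lambda^2\in(-1,0)$. For $p\notin\R\cup B$, the function $\Im\theta(p)$ is affine in $\xi$ with nonzero slope. So $\cP=\emptyset$ for all but finitely many $\xi_0$.

\begin{theorem}[Plane wave region]\label{th1}
Assume \eqref{decay}. Let $\xi_0>\sqrt2A$ be nonexceptional, and let $\delta>0$. There are a neighborhood $J$ of $\xi_0$ and a constant $C$ such that, for $\xi\in J$ and all large $t$,
\begin{subequations}\label{main}
\begin{align}
\dist\Big(q(x,t),\ \mathcal Ae^{2iH_\infty t}G_\infty^{-2}\frac{\T_1}{\T_0}\Big)&\le\frac{Ct^{-1+\delta}\M^2}{|\T_0|^2+|\T_1|^2},\label{maina}\\
\dist\Big(\bar q(-x,t),\ \mathcal Ae^{-2iH_\infty t}G_\infty^{2}\frac{\T_{-1}}{\T_0}\Big)&\le\frac{Ct^{-1+\delta}\M^2}{|\T_0|^2+|\T_{-1}|^2}.\label{mainb}
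\end{align}
\end{subequations}
If $\cP=\emptyset$, then $\T_n=1+\lambda^{2n}e_1+\lambda^{-2n}e_2$, and both right-hand sides are $O(t^{-1+\delta})$. If in addition $|\Im\nu(\xi_0)|<\frac12$, then
\begin{align*}
q(x,t)&=Ae^{2iA^2t}G_\infty^{-2}+O(t^{-\frac12+|\Im\nu|}),\\
\bar q(-x,t)&=Ae^{-2iA^2t}G_\infty^{2}+O(t^{-\frac12+|\Im\nu|}).
\end{align*}
\end{theorem}

\begin{proof}
See Appendix \ref{appB}.
\end{proof}

\begin{remark}
Under (H1), both halves of $\Lambda$ can be deformed onto $(-\infty,k_1)$. Then $m$ is the integer nearest to $-\Delta(k_1)/2\pi$, and
\[
G_\infty^{-2}=\lambda^{-2m}\exp\Big\{\frac1{\pi i}\int_{-\infty}^{k_1}\frac{\ln(1+r_1r_2)}f\,ds\Big\}.
\]
For $m=0$ this is the plane wave of \cite[Theorem 1]{RS21}. For $m\ne0$, that formula must be corrected by the factor $\lambda^{-2m}$. Our remainder also improves on the $O(t^{-1+2|\Im\nu|})$ obtained there for $\Im\nu\neq0$. For $\Im\nu=0$ it is slightly weaker than their $O(t^{-1}\ln t)$.
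\end{remark}

\begin{remark}
The quantity $\M$ has the right size. Suppose that $\cP=\{p\}$ and $|\Im\nu|<\frac12$. The coefficient of $t^{l(n_p-l)}$ in the term with $l$ residues at $p$ is a nonzero multiple of
\[
\det\Big(\frac1{(n_p-1-i-j)!}\Big)_{0\le i,j<l}=\pm\prod_{j<l}\frac{j!}{(n_p-l+j)!}.
\]
Since $l(n_p-l)$ is strictly concave in $l$, at most two consecutive terms are comparable to $\M$. Hence $|\T_0|+|\T_{\pm1}|\asymp\M$, and \eqref{main} describes $n_p$ logarithmically separated solitons with error $O(t^{-1+\delta})$.
\end{remark}

\subsection{Modulated elliptic wave regions: $0<|x/4t|<\sqrt2A$}

Here $e^{2\pi\nu}=(b_1b_2)(k_0)$ and
\[
G_\infty^{-2}=\exp\Big\{\frac1{\pi i}\int_\Lambda\frac{s\,\tilde\ell(s)}{\gamma(s)}\,ds\Big\}.
\]

\begin{theorem}[Elliptic wave region]\label{th2}
Assume \eqref{decay}. Let $\xi_0\in(0,\sqrt2A)$ be nonexceptional, and let $\delta>0$. Then \eqref{main} holds for $\xi$ in a neighborhood of $\xi_0$ and all large $t$. If $\cP=\emptyset$, then, with $z_n=z-2nu_\infty$,
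\[
\T_n=\Theta(z_n)+\lambda^{2n}e_1\Theta(z_n-2u_\kappa)+\lambda^{-2n}e_2\Theta(z_n+2u_\kappa).
\]
If in addition $|\Im\nu(\xi_0)|<\frac12$, the right-hand sides of \eqref{main} are $O(t^{-1+\delta})$. In that case, replacing $\T_n$ by $\Theta(z_n)$ gives a chordal error $O(t^{-\frac12+|\Im\nu|})$.
\end{theorem}

\begin{proof}
See Appendix \ref{appB}.
\end{proof}

\begin{remark}
The rate of convergence to the elliptic wave is governed by $\arg(b_1b_2)$. This differs from \cite[Theorem 2]{RS21}, where it is stated in terms of $\arg(1+r_1r_2)$. The proof there also divides by $r_j$ on $\Lambda_0$. Zeros of $b_j$ on this arc belong to $\cP$ and contribute to $\T_n$ just as eigenvalues do. We do not use that theorem.
\end{remark}

\subsection{Blow-up}

\begin{theorem}\label{th3}
\textup{(i)} In each of the following cases there are singular points with $x/4t\in J$ and $t$ arbitrarily large.
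\begin{enumerate}[\upshape(a)]
\item $J$ is any neighborhood of a nonexceptional $\xi_0>\sqrt2A$ at which $\cP=\emptyset$ and $\Im\nu-\frac12$ changes sign.
\item $J$ is any neighborhood of a nonexceptional $\xi_0>\sqrt2A$ at which $\cP$ is a single simple zero and $|\Im\nu|<\frac12$.
\item $J\subset(0,\sqrt2A)$ is a compact interval of nonexceptional values on which $\cP=\emptyset$ and $|\Im\nu|<\frac12$, and the values of $\Im z_0/\Im\tau$ at its two ends lie in different components of $\R\setminus(\frac12+\mathbb Z)$.
\end{enumerate}
\textup{(ii)} There is $\varphi\in C_c^\infty(\R)$ such that, for all small $\varepsilon>0$, the datum $A+\varepsilon\varphi$ satisfies \textup{(H1)} and \textup{(H2)} and falls under case \textup{(c)}.
\end{theorem}

\begin{proof}
See Appendix \ref{appC}.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop2}}\label{appA}

In this appendix the cuts are $B$ and the segment $[\bar\alpha,\alpha]$, and values on them are taken from the right. Direct expansion gives $h'=4k+4\xi+O(k^{-2})$.

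\medskip\noindent\textbf{(i)} Regard $k_0\in[-\xi,-\xi/2]$ as free, and let $I(k_0,\xi)=-i\int_Bdh\in\R$. We have
\[
\partial_{k_0}h'=-\frac{4R(k_0)}\gamma,\qquad\partial_\xi h'=4\,\frac{k(k-\Re\alpha)-k_0(k_0-\Re\alpha)}\gamma .
\]
Let $k_0$ be an interior point, so that $k_0<\Re\alpha<0$. For $k=is$ with $0<s<A$, we have $f>0$ and
\[
0<\arg\sqrt R<\arg(k-\Re\alpha)<\pi/2 .
\]
Both derivatives above then have negative real part. Hence $\partial_{k_0}I<0$ and $\partial_\xi I<0$.

At $k_0=-\xi$ we have $\alpha=iA$ and $I=8A\xi>0$. At $k_0=-\xi/2$ we have $\Re\alpha=k_0$. As $dh$ has no residue at infinity, the integral can be moved to $[\bar\alpha,\alpha]$:
\[
I=8\int_0^{\Im\alpha}s\sqrt{(\Im\alpha)^2-s^2}\ \Im\frac1{f(k_0+is)}\,ds<0 .
\]
This proves existence, uniqueness, smoothness and monotonicity. The limit as $\xi\to0$ is immediate. For $\xi=\sqrt2A$ the last integral vanishes, so the only zero of $I$ is $k_0=-A/\sqrt2$. This gives the other limit.

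\medskip\noindent\textbf{(ii)} In the elliptic case the periods of $dh$ around both cuts vanish. So $h$ is single-valued, $h(\pm iA)=0$, $h(\bar k)=\overline{h(k)}$, and $h(\alpha)=h(\bar\alpha)$ is real. Thus in both cases $\Im h$ changes sign across the cuts, and $|\Im h|$ is continuous and subharmonic in $\C$. By the maximum principle, its zero set contains no closed curve.

We claim that $\Im h(is)>0$ for $s>0$, $s\ne A$. For $h=\theta$ this is immediate. In the elliptic case put $Q(s)=(is-k_0)\sqrt{R(is)}$. Its argument increases from $0$ and stays below $\pi$. For $s>A$,
\[
\frac d{ds}\Im h(is)=\frac{4\Im Q}{|f|}>0 .
\]
For $s<A$ this derivative is $4\Re Q/|f|$, which changes sign at most once, from $+$ to $-$. Since $\Im h$ vanishes at $s=0$ and $s=A$, the claim follows.

Now count the ends of arcs of the zero set in $\C^+$. There is one at each real zero of $h'$, one at $iA$, and one at $\infty$, asymptotic to $\Re k=-\xi$. In the elliptic case there are also three at $\alpha$. Since there are no closed curves, $\alpha$ is joined to $k_0$, $iA$ and $\infty$. In the plane wave case $k_1$ is not joined to $k_2$. An arc from $k_2$ to $\infty$ would separate $k_1$ from $iA$ in the second quadrant. So $k_1$ is joined to $\infty$, and $k_2$ to $iA$. \qed

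\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{appB}

We construct the solution of the basic problem directly. Fix small discs around the \emph{vertices} at $\xi=\xi_0$, namely $\kappa$ and, in the elliptic case, $\alpha$ and $\bar\alpha$. The concentric discs of half the radius are the \emph{inner discs}; between the two lie the \emph{annuli}. We write $\tO(Y)$ for a quantity bounded by $Ct^{\delta'}Y$, where $\delta'>0$ can be made arbitrarily small by shrinking the discs and $J$.

Fix $n\in\{0,\pm1\}$, put $\cR=\M/|\T_n|$, and assume that
\begin{equation}\label{small}
t^{-1+\delta}\cR^2\le1 .
\end{equation}
Then $\tO(\cR^2/t)=o(1)$. Since $\T_n=\tO(\M)$, we also have $1=\tO(\cR)$.

\subsection*{Step 1. The model problem}

Let $\varsigma=(u'/c_0)^{1/2}\sim1/k$ on $\C\setminus\mathcal C$, and let $\Upsilon_n(u)=\vartheta(u+u_\infty)^n\vartheta(u-u_\infty)^{-n-1}$. Define
\begin{gather*}
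Y_n(u)=\Upsilon_n(u)\Big\langle\Theta\Big(z+u-(2n+1)u_\infty+2\sum_av_a\Big)\prod_a\frac{\beta(u,v_a)}{\beta(u_\infty,v_a)^{2n+1}}\Big\rangle,\\
\m^{(n)}=(\m_1,\m_2)=c_0\varsigma\,\big(-Y_n(u),\ Y_n(-u)\big).
\end{gather*}

\emph{Jumps.} In the plane wave case, $u_+=-u_-$ and $\varsigma_+=-i\varsigma_-$ on $\mathcal C$. In the elliptic case, $\varsigma_+/\varsigma_-$ equals $-i$, $-1$ and $i$ on the three arcs in \eqref{ujump}. The quasi-periodicity of $\Theta$ and $\vartheta$ gives
\[
Y_n(u+1)=-Y_n(u),\qquad Y_n(u+\tau)=-e^{-2\pi iz}Y_n(u).
\]
In both cases we obtain
\begin{equation}\label{mjump}
\m_+=i\m_-\sigma_1\ \text{on }\mathcal C',\qquad\m_+=\m_-e^{2\pi iz\sigma_3}\ \text{on }\Lambda_0 .
\end{equation}
At each branch point $k_*$ we have $\m=O(|k-k_*|^{-1/4})$. In the plane wave case at $-iA$, this uses $Y_n=O(1/u)$. Since $u-u_\infty\sim-c_0/k$,
\begin{equation}\label{minf}
\m_1=(\mu k)^n\big(\T_n+O(k^{-1})\big),\qquad\m_2=(\mu k)^{-n-1}\big(\T_{n+1}+O(k^{-1})\big).
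\end{equation}

\emph{Poles.} We claim that
\begin{equation}\label{mpole}
\m_1-\w_1\m_2\quad\text{and}\quad\m_2-\w_2\m_1\quad\text{are holomorphic at each }p\in\cP .
\end{equation}
Take $p\in\C^-$; the other case is symmetric. Then $\w_1=0$, and $\m_1$ is holomorphic at $p$. Write the residues at $p$ in $\m_2$ as integrals over a circle that leaves $k$ outside. Enlarging the circle past $k$ gives a function holomorphic at $p$, and adds residues at $s_a=k$.

At most one variable contributes such a residue. Indeed, once $v_a=u$, the factor depending on another variable is $\beta(u,v_b)^2\beta(-u,v_b)=\beta(u,v_b)$, which is regular. Moreover,
\[
\Res_{s=k}\beta(-u(k),u(s))=\frac1{\varkappa(k)},\qquad\Upsilon_n(-u)\beta(u_\infty,u)^{-2n-1}=\Upsilon_n(u).
\]
So the added term is $c_0\varsigma\w_2Y_n(u)=-\w_2\m_1$, which proves \eqref{mpole}.

Near $\kappa$, continue $\m$ from the right and split it as $\m=\m^0+\eta_1\m^1+\eta_2\m^2$, according to which residue at $\kappa$ is taken, if any. The same computation shows that, for $j=1,2$,
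\begin{equation}\label{mkappa}
\m^0,\qquad\frac{\m^j_{3-j}}{k-\kappa},\qquad\m^j_j-\frac{\m^0_{3-j}}{k-\kappa}\qquad\text{are holomorphic at }\kappa .
\end{equation}

Define
\[
N=\frac1{\T_n}\,\mu^{-n\sigma_3}\begin{pmatrix}\m^{(n)}\\\m^{(n-1)}\end{pmatrix}.
\]
By \eqref{minf}, $N=(I+N_1/k+\cdots)k^{n\sigma_3}$, where
\begin{equation}\label{N1}
(N_1)_{12}=\mu^{-2n-1}\T_{n+1}/\T_n,\qquad(N_1)_{21}=\mu^{2n-1}\T_{n-1}/\T_n .
\end{equation}
The count of degrees after \eqref{T} gives $\m^j=O(\M)$ on the annuli. It also gives $N=\tO((1+|k|)\cR)$ away from the poles and branch points. By \eqref{mjump} and \eqref{mpole}, $\det N$ is rational, equals $1$ at infinity, and has at most a double pole, located at $\kappa$. We show in Step 3 that
\begin{equation}\label{det}
\det N=1+\tO(\cR^2/t)\quad\text{outside the inner disc at }\kappa .
\end{equation}

\subsection*{Step 2. The outer parametrix}

Choose $L$ so large that $a_1\neq0$ for $\Im k\ge L$, $a_2\ne0$ for $\Im k\le-L$, and $\mathcal C$ and the discs lie in $|\Im k|<L$. Outside the inner discs, choose a smooth cutoff $\chi$ with bounded gradient such that:
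\begin{itemize}
\item $\chi=1$ near $\Lambda$, on the indentation discs, and for $|\Im k|\ge L+1$;
\item $\chi$ is supported in the union of $\{|\Im k|\ge L\}$ and a thin neighborhood of $\Lambda$;
\item $\chi=0$ near $\R\cup\mathcal C'$;
\item the relevant $d_j$ has no zeros on the support of $\chi$ other than $\cP$.
\end{itemize}
One cutoff serves for all $\xi\in J$ if $J$ is small. Define a matrix $F$ of determinant $1$, face by face:
\[
F=\begin{cases}
\big(\phi_1,\ (1-\chi)\phi_2+\chi\psi_2/d_1\big)&\text{upper left},\\
\big((1-\chi)\psi_1+\chi\phi_1/d_1,\ \psi_2\big)&\text{upper right},\\
\big((1-\chi)\phi_1+\chi\psi_1/d_2,\ \phi_2\big)&\text{lower left},\\
\big(\psi_1,\ (1-\chi)\psi_2+\chi\phi_2/d_2\big)&\text{lower right}.
\end{cases}
\]
Vectors from the other side of $\Lambda$ are continued across the nearest arc. We call the column without $\chi$ the \emph{recessive vector} of the face. Put
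\[
\mathsf e=Ge^{-ith},\qquad X=N\mathsf e^{\sigma_3},\qquad W^{out}=XF^{-1}.
\]

The matrices $F$ and $X$ have the same jumps: none on $\R$, $i\sigma_1$ on $\mathcal C'$, and $e^{\ell\sigma_3}$ on $\Lambda$. For $X$ this follows from \eqref{hjump}, \eqref{G} and \eqref{mjump}. So $W^{out}$ has no jumps. At $\pm iA$ it is $O(|k\mp iA|^{-1/2})$, hence holomorphic. Near $p\in\cP$, by \eqref{drho},
\[
W^{out}=N\begin{pmatrix}1&-\w_2\\-\w_1&1\end{pmatrix}\mathsf e^{\sigma_3}\Phi_2^{-1},
\]
which is holomorphic by \eqref{mpole}. Thus $W^{out}$ is smooth outside the inner discs.

In each face, $F^{-1}\bar\partial F$ is bounded and strictly triangular. Conjugation by $e^{-ith\sigma_3}$ multiplies its entry by a factor of modulus $e^{-2t|\Im h|}$. On its support, $|\Im h|\ge c(1+|k|)$ for some $c>0$. With \eqref{det} and \eqref{small}, this gives, after decreasing $c$,
\begin{equation}\label{dbarout}
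\bar\partial W^{out}\,(W^{out})^{-1}=O(e^{-ct(1+|k|)}).
\end{equation}

For an arc $\mathfrak e$ of the zero set ending at a vertex, let $W_{\mathfrak e}$ be the analytic continuation of $W^{out}$ from a neighborhood of $\mathfrak e$ into the two adjacent sectors of the annulus. It is obtained by replacing $F$ with a matrix that has the same recessive vector and agrees with $F$ near $\mathfrak e$. By the same reasoning, $W_{\mathfrak e}(W^{out})^{-1}-I$ is exponentially small in these sectors, away from the other arcs. These regions cover the annulus.

Finally, $a_j\to1$, and $b_j\to0$ in horizontal strips. So, for fixed $(x,t)$,
\begin{equation}\label{outinf}
W^{out}\Phi^\pm e^{it\theta\sigma_3}=N\,(I+o(1))\,K^{\sigma_3},\qquad K=G_\infty e^{it(A^2-H_\infty)},
\end{equation}
as $k\to\infty$ in $\overline{\C^\pm}$. The term $o(1)$ is diagonal for $|\Im k|\ge L+1$.

\subsection*{Step 3. The parametrix at $\kappa$}

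In the disc, continue $\psi_j$, $h$, $N$ and $\mathsf e$ from the right. Regard $\nu$ and $c_j$ in \eqref{nu}, \eqref{eta} as holomorphic functions of $k$. Then $\rho_1\rho_2=1-e^{-2\pi\nu}$. The conformal map
\[
\zeta=2\sqrt{t(h-h(\kappa))}\sim\sqrt{2th''(\kappa)}\,(k-\kappa)
\]
sends the four faces to the four quadrants.

One counterclockwise turn around $\kappa$ multiplies $G$ by $1/(d_1d_2)=e^{-2\pi\nu}$, and $\ln G=O(\ln|k-\kappa|)$. Hence
\[
\mathsf e=g\,\zeta^{i\nu}e^{-i\zeta^2/4},
\]
with $g$ holomorphic and $|g|\asymp t^{\Im\nu(k)/2}$. Put
\[
\eta_1(k)=c_1g^{-2}\frac{k-\kappa}\zeta,\qquad\eta_2(k)=c_2g^2\frac{k-\kappa}\zeta,\qquad P=I+\frac1{k-\kappa}\begin{pmatrix}0&\eta_2(k)\\\eta_1(k)&0\end{pmatrix}.
\]
Then $\eta_j(\kappa)$ is the constant $\eta_j$ of \eqref{eta}. Also $\eta_j(k)=\tO(1)$, and $\eta_1(k)\eta_2(k')=\tO(1/t)$ for $k,k'$ in the disc.

By \eqref{mkappa}, the function $\m_1-\eta_1(k)\m_2/(k-\kappa)$ is holomorphic apart from the term $-\eta_1(k)\eta_2\m_2^2/(k-\kappa)$. The same holds with the indices exchanged. So there is a matrix $Z$, holomorphic in the disc, with $N\operatorname{adj}P=Z+\tO(\cR/t)$ on the annulus. As $\det P=1+\tO(1/t)$, on the annulus
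\begin{equation}\label{ZP}
Z=\tO(\cR),\qquad ZP=N+\tO(\cR/t),\qquad\det N=\det Z+\tO(\cR^2/t).
\end{equation}
By Cauchy's formula, the principal part of $\det N$ at $\kappa$ is $\tO(\cR^2/t)$. This proves \eqref{det}.

Let $D_a$ be the parabolic cylinder function. It is entire in $a$ and in its argument, and \cite[\S16.5]{WW}
\begin{gather*}
D_a(s)=s^ae^{-s^2/4}(1+O(s^{-2})),\qquad|\arg s|<3\pi/4,\\
D_a(s)=e^{\pm i\pi a}D_a(-s)+\frac{\sqrt{2\pi}}{\Gamma(-a)}e^{\pm i\pi(a+1)/2}D_{-a-1}(\mp is).
\end{gather*}
The asymptotics is uniform for bounded $a$ and in closed subsectors. For $\omega=\pi/4$ and $\omega=-3\pi/4$ put
\[
\mathbf D_1(\omega)=e^{\nu\omega}\begin{pmatrix}D_{i\nu}(e^{i\omega}\zeta)\\c_1e^{i\omega}D_{i\nu-1}(e^{i\omega}\zeta)\end{pmatrix},\quad
\mathbf D_2(\omega)=e^{\nu\omega}\begin{pmatrix}c_2e^{-i\omega}D_{-i\nu-1}(e^{-i\omega}\zeta)\\D_{-i\nu}(e^{-i\omega}\zeta)\end{pmatrix}.
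\]
Apply the connection formula with the upper signs for $a=i\nu,\,i\nu-1$, and with the lower signs for $a=-i\nu,\,-i\nu-1$. Using $\rho_1\rho_2=1-e^{-2\pi\nu}$ and the reflection formula for $\Gamma$, we obtain
\[
\mathbf D_j(-3\pi/4)=\mathbf D_j(\pi/4)+\rho_j\mathbf D_{3-j}(\pi/4),\qquad j=1,2 .
\]
Define the holomorphic matrix
\[
W^{loc}=Zg^{\sigma_3}\big(\mathbf D_1(\pi/4),\mathbf D_2(\pi/4)\big)\Phi_2^{-1}.
\]
By \eqref{drho},
\[
W^{loc}\psi_j=Zg^{\sigma_3}\mathbf D_j(\pi/4),\qquad W^{loc}\phi_j=d_jZg^{\sigma_3}\mathbf D_j(-3\pi/4).
\]

Each of these four vectors $\mathbf D_j$ has its standard asymptotics in the quadrant where $\psi_j$, respectively $\phi_j$, is recessive, and in the two adjacent open quadrants. On the annulus, this asymptotics reads
\[
g^{\sigma_3}\mathbf D_1=\mathsf e\,\big(P^{[1]}+\tO(1/t)\big),\qquad g^{\sigma_3}\mathbf D_2=\mathsf e^{-1}\big(P^{[2]}+\tO(1/t)\big),
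\]
where $[j]$ denotes the $j$-th column. For $\phi_1$ the function $\mathsf e$ is continued through $\C^+$, and for $\phi_2$ through $\C^-$.

With the same continuations, $W^{out}$ maps $\psi_1,\psi_2,\phi_1,\phi_2$, each in its own face, to
\[
\mathsf eN^{[1]},\qquad\mathsf e^{-1}N^{[2]},\qquad d_1\mathsf eN^{[1]},\qquad d_2\mathsf e^{-1}N^{[2]}.
\]
Comparing on the two recessive vectors adjacent to an arc $\mathfrak e$ gives $W^{loc}W_{\mathfrak e}^{-1}=Z(P+\tO(1/t))N^{-1}$. By \eqref{ZP} and Step 2,
\begin{equation}\label{match}
W^{loc}(W^{out})^{-1}=I+\tO(\cR^2/t)\quad\text{on the annulus}.
\end{equation}

\subsection*{Step 4. The parametrices at $\alpha$ and $\bar\alpha$}

We treat $\alpha$; the point $\bar\alpha$ is handled in the same way. The zero set divides the disc into three sectors. Choose a conformal coordinate $\zeta$, with $\frac23\zeta^{3/2}=\pm it(h-h(\alpha))$, in which sector $j\in\mathbb Z/3$ is $|\arg\zeta_j|<\pi/3$. Here $\zeta_j=\omega_0^{-j}\zeta$ and $\omega_0=e^{2\pi i/3}$.

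The three recessive vectors extend holomorphically to the disc. Their pairwise determinants are unimodular multiples of $a_1$, $b_1$ and $1$. These do not vanish, because $\xi_0$ is nonexceptional. We can therefore rescale the vectors by holomorphic factors to get $\mathbf f_j$ with $[\mathbf f_j,\mathbf f_{j+1}]=1$. Then $\mathbf f_0+\mathbf f_1+\mathbf f_2=0$.

For a suitable constant $c$, the vectors
\[
\mathbf A_j=c\,\omega_0^{-j}\big(\operatorname{Ai}(\zeta_j),\ \omega_0^{-j}\operatorname{Ai}'(\zeta_j)\big)^T
\]
satisfy the same two relations. Let $\mathbf A_j^0$ be the leading term of $\mathbf A_j$ at infinity in $|\arg\zeta_j|<\pi$. The relative error is $O(\zeta^{-3/2})$. We have $[\mathbf A^0_j,\mathbf A^0_{j+1}]=1$, and $\mathbf A_j^0=-\mathbf A_{j+2}^0$ in sector $j+1$.

In sector $j$, let $\mathbf g_j$ be the multiple of a column of $X$ that equals $W^{out}\mathbf f_j$. Continue it into the two adjacent sectors. In sector $j+1$, both $\mathbf g_j$ and $\mathbf g_{j+2}$ are proportional to the growing column of $X$, and
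\[
[\mathbf g_j,\mathbf g_{j+1}]=[\mathbf g_{j+1},\mathbf g_{j+2}]=\det N .
\]
So $\mathbf g_j=-\mathbf g_{j+2}$ there. Consequently the matrices $Z=(\mathbf g_j,\mathbf g_{j+1})(\mathbf A_j^0,\mathbf A_{j+1}^0)^{-1}$ agree on overlaps and define a single-valued function. It is $O(|k-\alpha|^{-1/2})$, hence holomorphic. Put
\[
W^{loc}=Z(\mathbf A_j,\mathbf A_{j+1})(\mathbf f_j,\mathbf f_{j+1})^{-1},
\]
which does not depend on $j$.

Let $\mathfrak e$ separate sectors $j$ and $j+1$, and let $\mathsf d=\exp(-\frac23\zeta_j^{3/2}\sigma_3)$. On the annulus, away from the other two arcs,
\begin{align*}
(\mathbf A_j^0,\mathbf A_{j+1}^0)&=\zeta^{-\sigma_3/4}S_0\,\mathsf d,\\
(\mathbf A_j,\mathbf A_{j+1})&=\zeta^{-\sigma_3/4}S_0(I+O(1/t))\,\mathsf d,\\
(\mathbf g_j,\mathbf g_{j+1})&=NS_1\mathsf d .
\end{align*}
Here $S_0$ is constant and invertible, and $S_1^{\pm1}$ are bounded. Thus $W^{loc}W_{\mathfrak e}^{-1}=N(I+O(1/t))N^{-1}$, and \eqref{match} holds here too.

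\subsection*{Step 5. Gluing and reconstruction}

Let $\chi_0$ be a smooth cutoff supported in the discs and equal to $1$ near the inner discs. Put
\[
\tilde W=\chi_0W^{loc}+(1-\chi_0)W^{out}.
\]
By \eqref{dbarout} and \eqref{match}, $\bar\partial\tilde W=V\tilde W$, where $V$ is smooth, vanishes in the inner discs, and is $\tO(e^{-|k|}\cR^2/t)$. The equation
\[
E(k)=I+\frac1\pi\iint_\C\frac{E(s)V(s)}{s-k}\,d^2s
\]
is solved by a Neumann series in $L^\infty$. Its solution satisfies $\bar\partial E=-EV$, so $E\tilde W$ is entire. At infinity,
\[
E=I+E_1/k+E_2/k^2+O(k^{-3}),\qquad E_1=\tO(\cR^2/t).
\]

\emph{The case $n=0$.} By \eqref{outinf}, $K^{-\sigma_3}E\tilde W$ solves the basic problem, and
\[
(M_1)_{12}=K^{-2}(N_1+E_1)_{12},\qquad(M_1)_{21}=K^2(N_1+E_1)_{21}.
\]
By \eqref{rec} and \eqref{N1}, $q(x,t)$ and $\bar q(-x,t)$ differ from their approximations in \eqref{main} by $\tO(\cR^2/t)$.

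\emph{The case $n=1$.} Let $c=(N_1+E_1)_{21}=\mu\T_0/\T_1+\tO(\cR^2/t)$. Suppose that $c\ne0$. There is a constant $c'$ such that
\[
\begin{pmatrix}0&1/c\\-c&k+c'\end{pmatrix}EN=I+O(k^{-1}),
\]
and the $(1,2)$ entry of this product is $1/(ck)+O(k^{-2})$. Multiplying $E\tilde W$ on the left by this polynomial matrix, and then by $K^{-\sigma_3}$, solves the basic problem. It gives
\begin{equation}\label{qc}
q=2ie^{2iA^2t}K^{-2}/c .
\end{equation}

Suppose that $c=0$. The second row $\mathbf w$ of $E\tilde W$ is entire and nonzero, and $\mathbf w\Phi^\pm e^{it\theta\sigma_3}\to0$. If a solution $W$ existed, Liouville's theorem would give $\mathbf wW^{-1}\equiv0$, which is impossible. So $(x,t)$ is singular, and \eqref{qc} holds again. In both cases, $1/q$ differs from the reciprocal of its approximation by $\tO(\cR^2/t)$.

\emph{The case $n=-1$} is symmetric, and gives the same conclusion for $1/\bar q(-x,t)$.

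To prove \eqref{maina}, take the index $n\in\{0,1\}$ with the larger $|\T_n|$. If \eqref{small} fails, there is nothing to prove, because $\dist\le1$. If it holds, the estimate follows from the above, since the chordal distance is invariant under $a\mapsto1/a$. For \eqref{mainb}, use $n\in\{0,-1\}$. The construction is continuous in $(x,t)$. Hence \emph{$q$ is a continuous map into the Riemann sphere wherever \eqref{small} holds for $n=0$ or $n=1$}.

Finally, let $\cP=\emptyset$. The formulas for $\T_n$ are then \eqref{T} written out. In the plane wave case, $e_1e_2=O(1/t)$ and $\lambda^2\neq1$, so $|\T_0|+|\T_{\pm1}|$ is bounded below. In the elliptic case with $|\Im\nu|<\frac12$, both $e_j$ tend to zero. The functions $\Theta(z)$ and $\Theta(z\mp2u_\infty)$ have no common zero, because $2u_\infty$ is not a lattice point. So the same lower bound holds. The remaining assertions follow from $e_j=O(t^{-1/2+|\Im\nu|})$. \qed

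\section{Proof of Theorem \ref{th3}}\label{appC}

\textbf{(i)} We use a degree argument. Let $\mathcal D$ be a closed topological disc in the $(x,t)$-plane, lying at large $t$. Suppose that $|\T_0|+|\T_1|\ge c\M$ on $\mathcal D$, and that $|\T_1|\le C|\T_0|$ on $\partial\mathcal D$. Put
\[
Q=q\,\mathcal A^{-1}e^{-2iH_\infty t}G_\infty^2 .
\]
By \eqref{maina}, $\dist(Q,\T_1/\T_0)=o(1)$ on $\mathcal D$.

Suppose that $\mathcal D$ contains no singular point. Then $\overline{\T_0}+\overline{\T_1}Q$ is continuous on $\mathcal D$. It has no zeros, since at a zero $Q$ and $\T_1/\T_0$ would be antipodal. On $\partial\mathcal D$ it equals $(1+o(1))(|\T_0|^2+|\T_1|^2)/\T_0$. So $\T_0$ has winding number zero along $\partial\mathcal D$. It therefore suffices to find discs $\mathcal D$ for which this winding number is not zero.

\emph{Cases (a) and (b).} Shrink $J$ to a small compact interval. Then
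\[
\T_n=1+\lambda_*^ne_*+o(1+|e_*|),\qquad\M=O(1+|e_*|),\qquad\lambda_*\neq0,1 .
\]
In case (a), $e_*=e_2$ and $\lambda_*=\lambda^{-2}$. The coefficient $c_2$ is not zero, because $\rho_1\rho_2=1-e^{-2\pi\nu}\ne0$. In case (b), $e_*$ is the term with a single residue at $p$, and $\lambda_*=(iA/(p+f(p)))^{\pm2}$. It is $e^{\pm2it\theta(p)}$ times a nonvanishing function of $\xi$, and $\Im\theta(p)$ changes sign at $\xi_0$.

In both cases we can choose $J$ so that $|e_*|\to0$ at one end and $|e_*|\to\infty$ at the other. The numbers $\theta(k_1)$ and $\theta(p)$ are real and nonzero at $\xi_0$. So a continuous branch of $\arg e_*$ is strictly monotone and unbounded in $t$, for large $t$, and $(\xi,\arg e_*)$ are coordinates. Take
\[
\mathcal D=\{\xi\in J,\ 2\pi l\le\arg e_*\le2\pi(l+1)\},
\]
with $|l|$ large and of the appropriate sign. On two sides of $\mathcal D$ we have $e_*>0$. On the third side $\T_0\sim1$, and on the fourth $\T_0\sim e_*$. The hypotheses on $\mathcal D$ hold, and the winding number is $\pm1$.

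\emph{Case (c).} By compactness, \eqref{maina} holds on all of $J$, with $\T_n=\Theta(z_n)+o(1)$. Since $\Omega\neq0$, we can take $\mathcal D=\{\xi\in J,\ l\le\Re z\le l+1\}$. On the sides where $\Re z$ is an integer, $\Theta(z)>0$. The zeros of $\Theta$ are simple and form the set $\frac{1+\tau}2+\mathbb Z+\tau\mathbb Z$. So, at an end of $J$, the winding number of $\Theta(z)$ over one period of $\Re z$ is
\[
-\Big\lfloor\frac{\Im z_0}{\Im\tau}+\frac12\Big\rfloor .
\]
By assumption these two integers differ.

\medskip\noindent\textbf{(ii)} In this part $f$ has its original cut $B$. Let $q_0=A+\varepsilon\varphi$ and $\varphi^*(x)=\bar\varphi(-x)$. Expanding $T_2^{-1}T_1$ in $\varepsilon$ gives
\begin{align*}
fa_{1,2}&=f\mp iA\varepsilon\Re\int\varphi\,dx+O(\varepsilon^2),\\
2fb_{1,2}&=-\varepsilon\int\big((k\mp f)\varphi+(k\pm f)\varphi^*\big)e^{\mp2ifx}\,dx+O(\varepsilon^2),
\end{align*}
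locally uniformly in $k$. In addition, $a_j=1+O(\varepsilon)$ uniformly in its closed half-plane, away from $\pm iA$.

Suppose that $\Re\int\varphi<0$. Since $\pm\Im f\ge0$ in $\overline{\C^\pm}$, condition (H1) holds for small $\varepsilon>0$. So does (H2), because $1+r_1r_2=1/(a_1a_2)=1+O(\varepsilon)$ on $\R$.

First take $\varphi_y=-e^{-(x+iy)^2}$ with $y>\pi/(4A)$. Then $\varphi_y^*=\varphi_y$ and $\int\varphi_y=-\sqrt\pi$. On $\Lambda_0$,
\begin{equation}\label{born}
\varepsilon^{-1}d_{1,2}=\pm i\sqrt\pi\,\frac kf\,e^{-f^2\mp2yf}+O(\varepsilon).
\end{equation}
The main terms do not vanish. For $y=0$ they are Schwarz reflections of each other, so that, with conjugate logarithms, they give real $\nu$ and $z_0$. The factor $\varepsilon$ preserves this symmetry.

The shift $y$ leaves $\nu$ unchanged and adds $-2yf$ to $\ell$ on $\Lambda_0$. Now $\int_{\Lambda_0}f\,du=c_0\int_{\Lambda_0}dk/(\sqrt R)_+=-\pi ic_0$, so $z_0$ increases by $2yc_0$. As $\varepsilon\to0$ we obtain, locally uniformly in $\xi$,
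\[
\Im\nu\to0,\qquad\frac{\Im z_0}{\Im\tau}\to-\frac{2y}{\Pi(\xi)},\qquad\Pi(\xi)=\int_\R\frac{dk}{|\gamma(k)|}.
\]
By Proposition \ref{prop2}(i), $\Pi\to\pi/A$ as $\xi\to0$, and $\Pi\to\infty$ as $\xi\to\sqrt2A$. So there is a compact interval $J\subset(0,\sqrt2A)$ at whose ends $2y/\Pi$ lies in $(0,\frac12)$ and in $(\frac12,\frac32)$, respectively.

Finally, let $\varphi\in C_c^\infty(\R)$ be a smooth truncation of $\varphi_y$ to a long interval. The main terms of \eqref{born} change arbitrarily little on the arcs $\Lambda_0(\xi)$, $\xi\in J$, and $\Re\int\varphi$ stays negative. All the conditions in (c) are open. They therefore hold on $J$ for this $\varphi$ and all small $\varepsilon>0$. \qed

\end{document}
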